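\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\fk}[3]{\langle #1;\,#2;\,#3\rangle}

\title{Fork-free graphs, Kempe holes, and the superlocal conjecture on $\omega$, $\Delta$, and $\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
King and Reed proved that claw-free graphs satisfy Reed's conjectured bound $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$, and left open whether they satisfy King's local version of it. We prove that they do. In fact we prove the still stronger superlocal conjecture of Edwards and King, and we prove it for the larger class of fork-free graphs.

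The proof uses no structure theorem. We move an uncoloured vertex around an odd hole and compare the degrees along the hole with the sizes of cliques on its edges. This also gives a polynomial-time colouring algorithm.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. The {\em claw} is the graph $K_{1,3}$, and the {\em fork} (or {\em chair}) is obtained from the claw by subdividing one edge. A graph is {\em claw-free} or {\em fork-free} if it has no induced claw or no induced fork, respectively. Line graphs of multigraphs are quasi-line, quasi-line graphs are claw-free, and claw-free graphs are fork-free.

We bound the chromatic number of a fork-free graph using the degrees and local clique numbers of two adjacent vertices.

\subsection{$\omega$, $\Delta$, and $\chi$}

For a vertex $v$, let $d(v)$ be its degree, let $\omega(v)$ be the size of a largest clique containing $v$, and put
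$$f(v)=d(v)+\omega(v).$$
Each of the following conjectures implies the one before it.

\begin{conjecture}[Reed \cite{reed}]\label{con:reed}
Every graph satisfies $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

\begin{conjecture}[King \cite{king}]\label{con:local}
Every graph satisfies $\chi\le\max_v\lceil\frac12(f(v)+1)\rceil$.
\end{conjecture}

\begin{conjecture}[Edwards and King \cite{ek}]\label{con:super}
Every graph with an edge satisfies $\chi\le\max_{uv\in E}\lceil\frac14(f(u)+f(v)+2)\rceil$.
\end{conjecture}

Conjecture \ref{con:reed} was proved for line graphs in \cite{krv} and for quasi-line graphs in \cite{kr08}. Chudnovsky, King, Plumettaz and Seymour \cite{ckps} proved Conjecture \ref{con:local} for quasi-line graphs. Edwards and King \cite{ek} proved Conjecture \ref{con:super} for quasi-line graphs and for graphs with stability number two; see also \cite{cr} for line graphs. For claw-free graphs the best earlier result that we know of is the following, which rests on the structure theorem of Chudnovsky and Seymour \cite{cs}.

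\begin{theorem}[King and Reed \cite{kr15}]\label{thm:kr}
Conjecture \ref{con:reed} holds for claw-free graphs, and Conjecture \ref{con:local} holds for claw-free graphs whose complement is $3$-colourable.
\end{theorem}

King and Reed pose Conjecture \ref{con:local} for all claw-free graphs as their main open problem. For fork-free graphs, even Conjecture \ref{con:reed} appears to be known only when further induced subgraphs are excluded \cite{aks,dh,fv}. For arbitrary graphs, Murff and Arsiwalla \cite{ma} recently proved the weaker local bound $\chi\le\max_v\lceil\frac14(3(d(v)+1)+\omega(v))\rceil$.

We prove all three conjectures for fork-free graphs, with a slightly better additive constant.

\begin{theorem}\label{thm:main}
Every fork-free graph $G$ with an edge satisfies
$$\chi(G)\le\max_{uv\in E(G)}\left\lceil\tfrac14\big(d(u)+\omega(u)+d(v)+\omega(v)+1\big)\right\rceil.$$
\end{theorem}

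This follows from a more precise statement. An {\em odd hole} is an induced cycle of odd length at least five.

\begin{theorem}\label{thm:hole}
Let $G$ be a fork-free graph with $\chi(G)=k+1\ge2$. Then $G$ contains either
\begin{enumerate}
\item an edge $uv$ with $f(u)\ge2k+1$ and $f(v)\ge2k+1$, or
\item an odd hole $C$ with $\sum_{x\in C}f(x)\ge2k|C|$.
\end{enumerate}
\end{theorem}

In either case some edge $uv$ has $f(u)+f(v)\ge4k$, which gives Theorem \ref{thm:main}. Both outcomes are needed, and neither bound can be raised. Complete graphs have $f=2k+1$ at every vertex. Odd holes have $f=2k$ at every vertex, and so does the graph obtained from $C_5$ by replacing each vertex with a clique of the same odd size.

\subsection{Overview}

Suppose all but one vertex $v$ of $G$ is coloured with $k$ colours. If the neighbours of $v$ whose colours are not repeated in $N(v)$ form a clique, then $f(v)\ge2k+1$. Otherwise a Kempe chain closes up to an odd hole $C$ through $v$. We then build a clique on each edge of $C$ so that a colour sending few edges to $C$ appears in correspondingly many of the cliques.

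Section \ref{sec:holes} describes how vertices attach to an odd hole. In Section \ref{sec:kempe} we choose the colouring and the hole, and reduce Theorem \ref{thm:hole} to the construction of the cliques. We construct them in Section \ref{sec:long} when $|C|\ge7$ and in Section \ref{sec:five} when $|C|=5$. Section \ref{sec:alg} gives the algorithm.

Several ideas come from earlier work. Lonely neighbours, and swaps that preserve the sizes of the colour classes, are due to Rabern \cite{rabern}. Counting colours around an odd cycle is how line graphs are treated in \cite{ckps,ek}, and sums of clique sizes around an odd cycle also appear in \cite{ma}. Lemmas \ref{lem:blocks} and \ref{lem:three}(a) are vertex analogues of Vizing's fan argument. The set $U^*$ in Section \ref{sec:finish5} imitates the alternating paths of the Gallai--Edmonds decomposition. We prove everything that we use.

\section{Odd holes in fork-free graphs}\label{sec:holes}

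From now on $G$ is fork-free. A vertex {\em sees} its neighbours and {\em misses} the other vertices. A {\em triad} is a stable set of size three. We write $\fk{u}{v_1,v_2,v_3}{w}$ for a fork in which $u$ sees the triad $\{v_1,v_2,v_3\}$, while $w$ misses $u$ and sees exactly one $v_i$.

Let $C=x_0x_1\cdots x_{n-1}$ be an odd hole, with indices modulo $n$, and let $e_i=x_ix_{i+1}$. Let $N(C)$ be the set of vertices outside $C$ with a neighbour in $C$. Vertices outside $C\cup N(C)$ are {\em remote}. A vertex of $N(C)$ is {\em outer} if it has a remote neighbour, and {\em inner} otherwise.

\subsection{Attachments to a hole}

A {\em hub} is a vertex that sees all of $C$. If $y\in N(C)$ is not a hub, its {\em runs} are the maximal paths of $C$ contained in $N(y)$, read in the direction of increasing index. We call $y$
\begin{itemize}
\item a {\em hat}, a {\em clone} or a {\em span} if it has one run, with two, three or four vertices respectively;
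\item a {\em link} if it has two runs, each with two vertices (so $n\ge7$);
\item a {\em tripod} if $n=5$ and its neighbours in $C$ are $x_i,x_{i+2},x_{i+3}$ for some $i$.
\end{itemize}

\begin{lemma}\label{lem:types}
Every vertex of $N(C)$ is a hub, hat, clone, span, link or tripod. In particular it sees two consecutive vertices of $C$. Only hubs and hats can be outer.
\end{lemma}

\begin{proof}
Let $y\in N(C)$ not be a hub. Suppose $x_0$ alone is a run of $y$. Then $y$ sees $x_2$, or else we have $\fk{x_0}{y,x_{-1},x_1}{x_2}$. Likewise $y$ sees $x_{-2}$. If $n=5$ then $y$ is a tripod. If $n\ge7$ then $y$ sees $x_3$, or else we have $\fk{y}{x_{-2},x_0,x_2}{x_3}$. But then $\fk{y}{x_{-2},x_0,x_3}{x_1}$ is a fork.

So assume every run has at least two vertices. This settles $n=5$. Let $n\ge7$, and let a run start at $x_1$. The neighbours of $y$ in $C-\{x_{-1},x_1,x_2\}$ are pairwise adjacent, since two nonadjacent ones $x,x'$ give $\fk{y}{x,x',x_1}{x_0}$. Hence this run does not reach $x_5$, there is at most one other run, and if there is another run then this one has two vertices. The same applies to the other run.

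Finally, if $y$ is not a hub or a hat, we can label $C$ so that a run of $y$ starts at $x_1$ and $y$ sees some $x\in C-\{x_{-1},x_1,x_2\}$. A remote neighbour $o$ would give $\fk{y}{o,x,x_1}{x_0}$.
\end{proof}

Let $H_i$ be the set of hats and links having $e_i$ as a run; a hat in $H_i$ is {\em on} $e_i$. Let $T_i$ be the set of clones with run $x_{i-1}x_ix_{i+1}$, and let $Q_i$ be the set of spans with run $x_{i-1}x_ix_{i+1}x_{i+2}$. By Lemma \ref{lem:types}, if $y\in T_i$ then $C-x_i+y$ is a hole with the same remote vertices as $C$.

Two distinct vertices, each a hat, clone, span or link, are {\em aligned} if they have runs with the same first vertex or with the same last vertex.

\begin{lemma}\label{lem:aligned}
Two aligned vertices are adjacent if $n\ge7$, or if one is a hat, or if both are clones.
\end{lemma}

\begin{proof}
Suppose $y$ and $z$ are nonadjacent and have runs starting at $x_0$, so that $x_0$ sees the triad $\{x_{-1},y,z\}$. If $n=5$, this extends to a fork by $x_2$ when exactly one of $y,z$ is a hat, and by $x_3$ when both are hats or both are clones.

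Let $n\ge7$. To avoid a fork, $x_{-2}$ sees one of the two, say $y$, and each of $x_2,\dots,x_{n-3}$ sees both or neither. So $y$ is a link with runs $x_0x_1$ and $x_{-3}x_{-2}$, and by Lemma \ref{lem:types} so is $z$. Now $\fk{x_1}{y,z,x_2}{x_3}$ is a fork.
\end{proof}

\subsection{Outer hats}

\begin{lemma}\label{lem:outer}
Let $z$ be a hat on $e_0$ with a remote neighbour $o$.
\begin{enumerate}
\item Any neighbour of $z$ in $N(C)$ that misses $x_0$ or $x_1$ sees $o$.
\item Any two nonadjacent inner neighbours of $z$ have the same neighbours in $C$.
\item No inner neighbour of $z$ sees both $x_{-1}$ and $x_2$. In particular $z$ misses every inner hub.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $u\in N(C)$ sees $z$ and misses $x_0$ and $o$. By Lemma \ref{lem:types}, $u$ sees some $x\in C-\{x_{-1},x_1\}$, and $\fk{z}{o,x_0,u}{x}$ is a fork. This proves (a). In (b), both neighbours $u,w$ see $x_0$ and $x_1$ by (a), so a vertex $x\in C$ seeing just one of them gives $\fk{z}{o,u,w}{x}$. A counterexample $u$ to (c) gives $\fk{u}{x_{-1},x_2,z}{o}$.
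\end{proof}

\begin{lemma}\label{lem:c5}
Let $n=5$.
\begin{enumerate}
\item If a hub misses two hats that have a common neighbour in $C$, then these hats are adjacent.
\end{enumerate}
If there is an outer hat, then the following also hold.
\begin{enumerate}\setcounter{enumi}{1}
\item There is no tripod.
\item No inner hub sees a hat.
\item Aligned vertices are adjacent unless both are spans.
\item If two nonadjacent vertices of $N(C)$ see a common inner hub and miss a common vertex of $C$, then they are spans with the same run.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Hats on the same edge are adjacent by Lemma \ref{lem:aligned}. Nonadjacent hats $u,u'$ on $e_0,e_1$, together with a hub $y$ missing both, give $\fk{x_1}{u,u',y}{x_3}$.

For the rest, let $z$ be a hat with a remote neighbour $o$.

(b) Let $y$ be a tripod seeing $x_0,x_2,x_3$. If $z$ is on $e_2$, we have $\fk{x_0}{x_1,x_4,y}{z}$ or $\fk{x_2}{x_1,y,z}{o}$, according as $y$ sees or misses $z$. Otherwise $y$ misses $z$ by Lemma \ref{lem:outer}(a), and by symmetry $z$ is on $e_1$ or $e_0$. These cases give $\fk{x_0}{y,x_4,x_1}{z}$ and $\fk{x_0}{y,x_4,z}{o}$ respectively.

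(c) Suppose an inner hub $y$ sees a hat $u$ on $e_1$. By Lemma \ref{lem:outer}(c), $u$ is inner and $y$ misses $z$. If $z$ is on $e_1$, it sees $u$ and misses $x_0$ and $x_3$. If not, it sees exactly one of $x_0,x_3$, and it misses $u$ by Lemma \ref{lem:outer}(a). Either way $\fk{y}{u,x_0,x_3}{z}$ is a fork.

(d) By Lemma \ref{lem:aligned} and symmetry, we need only consider nonadjacent $t\in T_1$ and $q\in Q_1$. Then $q$ is a tripod for the hole $C-x_1+t$. For this hole $z$ is outer and is not a hub, so it is an outer hat. This contradicts (b).

(e) Let $w,w'$ be the two vertices, let $y$ be the hub, and let both miss $x_0$. By (b) and (c), $w,w'\in T_2\cup Q_2\cup T_3$. If they are not both spans, then by (d) we may assume $w\in T_2$ and $w'\in T_3$. For the hole $C-x_2+w$, the vertex $w'$ is a hat, $y$ is an inner hub, and $z$ is an outer hat. This contradicts (c).
\end{proof}

\subsection{Cliques on the edges of a hole}

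Let $\Gamma$ be the set of indices $i$ such that $H_i$ contains an outer hat or a link. The next lemma lets us add these vertices to a family of cliques made of clones and spans.

\begin{lemma}\label{lem:assemble}
For each $i$ let $L_i\subseteq T_i\cup Q_i\cup T_{i+1}$ be a clique. Then there are cliques $K_i\subseteq N(C)$, each complete to $\{x_i,x_{i+1}\}$, such that $H_i\subseteq K_i$ for $i\in\Gamma$, and every vertex lies in at least as many of the $K_i$ as of the $L_i$.
\end{lemma}

\begin{proof}
If $\Gamma=\emptyset$, take $K_i=L_i$. Otherwise, by Lemmas \ref{lem:aligned} and \ref{lem:c5}(d), aligned vertices are adjacent unless both are spans. We first show that for $i\in\Gamma$,
\begin{equation}\label{eq:anchor}
T_i\cup Q_{i-1}\text{ is complete to }T_{i+1}\cup Q_{i+1},\qquad\text{and}\qquad Q_i\text{ is complete to }T_{i+2}.
\end{equation}
Let $i=0$, and let $z\in H_0$ be an outer hat or a link. If $z$ is a hat, let $o$ be a remote neighbour of $z$. If $z$ is a link, let $o$ be a vertex of its other run lying in $\{x_4,\dots,x_{n-3}\}$. Then $o$ misses $x_{-1},\dots,x_2$ and all the clones and spans in (\ref{eq:anchor}).

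Any $u\in T_0\cup Q_{-1}$ and $w\in T_1\cup Q_1$ are aligned with $z$, so they are adjacent, or else we have $\fk{z}{o,u,w}{x_2}$. Now let $q\in Q_0$ and $w\in T_2$. Then $z$ misses $q$, or else we have $\fk{q}{x_{-1},x_2,z}{o}$. Also $z$ misses $w$, or else we have $\fk{z}{o,w,x_0}{x_{-1}}$. So $q$ sees $w$, or else we have $\fk{x_1}{q,w,z}{o}$. This proves (\ref{eq:anchor}).

Put $Q_i'=L_i\cap Q_i$. Form $K_i$ from $L_i-Q_i$ by adding
\begin{itemize}
\item $H_i\cup Q'_{i+1}$ if $i\in\Gamma$;
\item $Q'_{i-1}$ if $i-1\in\Gamma$;
\item $Q'_i$ if neither $i$ nor $i-1$ is in $\Gamma$.
\end{itemize}
Any two vertices of $K_i$ lie in a common $L_j$, or are aligned and not both spans, or are adjacent by (\ref{eq:anchor}) applied to $i$ or $i-1$. So $K_i$ is a clique. Finally, $Q'_i$ lies in $K_{i+1}$ if $i\in\Gamma$, in $K_{i-1}$ if $i-1\in\Gamma$, and in $K_i$ otherwise.
\end{proof}

\section{Kempe holes}\label{sec:kempe}

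Until the end of Section \ref{sec:five} we fix $k\ge1$ and assume that $G$ is not $k$-colourable.

\subsection{Near-colourings}

In a partial colouring, a vertex $y$ is {\em lonely at} $x$ if it is the only neighbour of $x$ with its colour. A {\em near-colouring at $v$} is a $k$-colouring of $G-v$ in which some vertex is lonely at $v$. We write $I_c$ for the class of colour $c$. Every colour appears in $N(v)$, so if exactly $s$ vertices are lonely at $v$, then
\begin{equation}\label{eq:deg}
d(v)\ge2k-s.
\end{equation}
If $u$ is lonely at $v$, we can give its colour to $v$ and uncolour $u$. The result is a near-colouring at $u$ with the same class sizes.

\begin{definition}
A {\em Kempe hole} is an odd hole $C$, together with a $k$-colouring of $G-C$ and two colours $a,b$ that do not appear on $N(C)$.
\end{definition}

Given a Kempe hole and any $x\in C$, we get a near-colouring at $x$ by colouring $C-x$ alternately with $a$ and $b$. Its class sizes do not depend on $x$, and $|I_a|$ and $|I_b|$ always refer to these sizes.

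\begin{lemma}\label{lem:kempe}
In a near-colouring at $v$, let $u$ and $w$ be nonadjacent and lonely at $v$, with colours $a$ and $b$. Then the component of $G[I_a\cup I_b]$ containing $u$ is a path from $u$ to $w$, and with $v$ it forms a Kempe hole.
\end{lemma}

\begin{proof}
The component contains $w$, since otherwise exchanging $a$ and $b$ on it frees a colour for $v$. A shortest path from $u$ to $w$ in the component forms an odd hole $C$ with $v$. A vertex of $N(C)$ coloured $a$ or $b$ would miss $v$, so its neighbours in $C$ would form a stable set. This contradicts Lemma \ref{lem:types}.
\end{proof}

For a Kempe hole $C$ and a colour $c\ne a,b$, put $Y_c=I_c\cap N(C)$. A set {\em dominates} $C$ if every vertex of $C$ has a neighbour in it. We call a vertex of $N(C)$ {\em lonely} if it is lonely at some vertex of $C$. An inner hat of colour $c$ has only two neighbours in $C\cup I_a\cup I_b\cup I_c$, which gives the following.

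\begin{observation}\label{obs:hats}
When recolouring $C\cup I_a\cup I_b\cup I_c$ with $a,b,c$, we may ignore the inner hats of colour $c$ and colour them last. In particular the other vertices of $Y_c$ dominate $C$.
\end{observation}

\subsection{Choosing the hole}

A near-colouring is {\em extremal} if it maximizes $\Phi=\sum_c|I_c|^2$ over all near-colourings at all vertices. A Kempe hole is {\em optimal} if its near-colourings are extremal and, subject to this, $\max\{|I_a|,|I_b|\}$ is as large as possible. Fix an optimal Kempe hole $C$ of length $n=2r+1$. Lemma \ref{lem:kempe} immediately gives the following.

\begin{lemma}\label{lem:big}
If $y\in Y_c$ is lonely at $x\in C$ and $|I_c|>\max\{|I_a|,|I_b|\}$, then $y$ sees every other vertex that is lonely at $x$.
\end{lemma}

We use extremality by setting aside some vertices, called a {\em pool}, and colouring them afresh. A pool $Z$ comes with a set $P$ of colours and a {\em size} for each colour in $P$. We start with $Z=C$, $P=\{a,b\}$ and sizes $r,r$, and allow two operations, using each colour and each vertex of $C$ at most once.
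\begin{itemize}
\item If every vertex of $Y_c$ is inner, we may {\em absorb} $c$: add $Y_c$ to $Z$, and add $c$ to $P$ with size $|Y_c|$.
\item If $y$ is inner and lonely at $x\in C$, we may {\em trade} $x$ for $y$: give $x$ the colour of $y$, and put $y$ in $Z$ in place of $x$.
\end{itemize}
The graph $G-Z$ remains properly coloured. All neighbours of $Z$ lie in $C\cup N(C)$, so no vertex of $G-Z$ with a neighbour in $Z$ has a colour in $P$. Adding the sizes of the pool to the class sizes of $G-Z$ gives back the class sizes of an extremal near-colouring.

\begin{lemma}\label{lem:pool}
Suppose two of the sizes of a pool $Z$ equal $m$, and let $v\in Z$. Then $Z-v$ has no partition into $|P|$ stable sets such that one of the sets contains at most one neighbour of $v$, and their sizes are those of the pool with $m,m$ replaced by $m+1,m-1$.
\end{lemma}

\begin{proof}
Let $c,c'$ be the two colours of size $m$, with $|I_c|\ge|I_{c'}|$. Give the set of size $m+1$ colour $c$, the set of size $m-1$ colour $c'$, and the other sets the remaining colours of $P$ according to their sizes. Since $G$ is not $k$-colourable, this is a near-colouring at $v$. It increases $\Phi$ by $2(|I_c|-|I_{c'}|)+2>0$.
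\end{proof}

The condition on $v$ holds automatically when one of the sets is a single vertex.

\subsection{Reducing to a count}

For $c\ne a,b$, let $\delta(c)$ be $2n$ minus the number of edges between $C$ and $Y_c$. Since $Y_c$ dominates $C$, the number of vertices of $C$ with exactly one neighbour in $Y_c$ is at least $\delta(c)$. We call $c$ {\em light} if $\delta(c)>0$. A light colour has at most one hub, and any such hub is lonely.

We call a hub {\em universal} if its colour is light and either $n\ge7$ or the hub is outer.

\begin{lemma}\label{lem:universal}
A universal hub is the only vertex of its colour in $N(C)$, and it sees every other vertex of $N(C)$ that has a light colour.
\end{lemma}

\begin{proof}
Let $y$ be a universal hub of colour $c$. Suppose $y$ misses some $w\in N(C)$ that is not a hub.

If $n\ge7$, let a run of $w$ start at $x_1$. If $w$ misses some $x_j$ with $4\le j\le n-2$, we have $\fk{y}{x_0,x_j,x_2}{w}$. Otherwise $n=7$, the runs of $w$ are $x_1x_2$ and $x_4x_5$, and we have $\fk{y}{x_3,x_6,x_1}{w}$.

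If $n=5$, let $o$ be a remote neighbour of $y$. There are nonadjacent $x,x'\in C$ of which $w$ sees exactly one. So $w$ sees $o$, or else we have $\fk{y}{o,x,x'}{w}$. Thus $w$ is a hat. Choosing instead nonadjacent $x,x'\in C$ that both miss $w$ gives a fork.

So $y$ sees every vertex of $N(C)$ that is not a hub, and hence $Y_c=\{y\}$. Now suppose $y$ misses a hub $y'$ of a light colour $c'$. We may assume that $y'$ is lonely at $x_0$. Lemma \ref{lem:kempe} gives an induced path $y\,p\,p'\cdots y'$, with at least four vertices, coloured alternately $c$ and $c'$. The neighbour of $y'$ on this path has colour $c$ and is not $y$, so it is remote. Hence $y'$ is universal too, and $Y_{c'}=\{y'\}$. Now $p$ and $p'$ are remote, and $\fk{y}{x_0,x_2,p}{p'}$ is a fork.
\end{proof}

A colour is {\em active} if it is light and has no universal hub. If $c$ is active, every vertex of $Y_c$ is inner or is a hat. An active colour $c$ is {\em tight} if $Y_c$ consists of exactly $r$ vertices, all inner. We say that sets $K_0,\dots,K_{n-1}$ {\em pay for} $c$ if $\sum_i|K_i\cap Y_c|\ge\delta(c)$.

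\begin{prop}\label{prop:key}
For an optimal Kempe hole $C$ there are cliques $K_i\subseteq N(C)$, each complete to $\{x_i,x_{i+1}\}$, that pay for every active colour.
\end{prop}

We prove this in the next two sections. First we deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm:hole}]
Passing to an induced subgraph does not increase $f$, so we may assume that $G-v$ is $k$-colourable for every $v$. If there is no near-colouring, then every vertex has degree at least $2k$, and (a) holds.

Suppose that in every extremal near-colouring, the vertices lonely at the uncoloured vertex form a clique. Take an extremal near-colouring at $v$, with $s\ge1$ vertices lonely at $v$. Then $\omega(v)\ge s+1$, so $f(v)\ge2k+1$ by (\ref{eq:deg}). If $u$ is lonely at $v$, there is also an extremal near-colouring at $u$, so $f(u)\ge2k+1$. Again (a) holds.

Otherwise Lemma \ref{lem:kempe} shows that an optimal Kempe hole $C$ exists. Take the cliques of Proposition \ref{prop:key}, delete the vertices whose colours are not active, and add every universal hub to every $K_i$. By Lemma \ref{lem:universal} the sets are still cliques, and they now pay for every light colour. Therefore
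$$\sum_i\omega(x_i)\ge\sum_i(2+|K_i|)\ge2n+\sum_{c\ne a,b}\delta(c).$$
On the other hand $\sum_id(x_i)=2n+\sum_{c\ne a,b}(2n-\delta(c))$. Adding the two gives $\sum_if(x_i)\ge4n+2n(k-2)=2kn$, which is (b).
\end{proof}

\section{Holes of length at least seven}\label{sec:long}

In this section $n\ge7$, so no active colour has a hub.

\subsection{The cliques}

A clone in $T_i$ is {\em true} if it is lonely at $x_i$. Let $L_i$ consist of $Q_i$, the true clones in $T_i\cup T_{i+1}$, and the clones in $T_i$ whose colour is tight.

\begin{lemma}\label{lem:longclique}
Each $L_i$ is a clique.
\end{lemma}

\begin{proof}
Let $i=0$. By Lemma \ref{lem:aligned}, two nonadjacent vertices of $L_0$ must be a true clone $y\in T_1$ and a clone $z\in T_0$. Their colours differ, since $z$ sees $x_1$. Note that $R=y\,x_2\cdots x_{n-1}\,z$ is an induced path on $2r+1$ vertices.

Trade $x_1$ for $y$. If $z$ is true, we also trade $x_0$ for $z$. The pool is then $R$, and colouring it with $a$ and $b$ gives a $k$-colouring of $G$. If instead $z$ has a tight colour $c$, we absorb $c$, getting a pool with sizes $r,r,r$. Leave $x_0$ uncoloured, and take the two sides of the bipartition of $R$ together with $Y_c-z$. These have sizes $r+1,r,r-1$, and $x_{n-1}$ is the only neighbour of $x_0$ in the second set. This contradicts Lemma \ref{lem:pool}.
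\end{proof}

Let $K_i$ be the cliques given by Lemma \ref{lem:assemble}, and fix an active colour $c$. We must show that they pay for $c$.

Let $Y$ be $Y_c$ with its inner hats removed, and let $F$ be the subgraph induced on $C\cup I_a\cup I_b\cup I_c$ with the same hats removed. By Observation \ref{obs:hats}, $F$ is not $3$-colourable. For the rest of this section, {\em run} means a run of a vertex of $Y$. Let $h$ be the number of two-vertex runs, and let $q$, $t$ and $t'$ be the numbers of spans, true clones and other clones in $Y$. Then
\begin{equation}\label{eq:supply}
\sum_i|K_i\cap Y_c|\ge
\begin{cases}
h+q+2t+t'&\text{if $c$ is tight,}\\
h+q+2t&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Runs and blocks}

\begin{lemma}\label{lem:runs}
No two runs have the same first vertex or the same last vertex. Every vertex of $C$ lies in one or two runs.
\end{lemma}

\begin{proof}
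The first statement follows from Lemma \ref{lem:aligned}, and $Y$ dominates $C$. Suppose three vertices of $Y$ see $x_0$, and consider their runs through $x_0$. The run that starts first starts at some $x_{-j}$, and the run that ends last ends at some $x_l$, where $j,l\in\{2,3\}$. These runs belong to distinct vertices $y,z$, neither of which is a link. Let $w$ be the third vertex.

To avoid a fork centred at $x_0$, each of $x_{-j}$ and $x_l$ sees a second vertex of $\{y,z,w\}$. So $w$ is a link whose other run consists of $x_l$ and $x_{-j}$, which forces $n=7$ and $j=l=3$. Then the run of $y$ ends at $x_0$ and the run of $z$ starts there, so $w$ is aligned with one of them. This is a contradiction.
\end{proof}

Call a vertex of $C$ {\em private} if it lies in only one run. By Lemma \ref{lem:runs}, $\delta(c)$ is the number of private vertices minus twice the number of inner hats in $Y_c$. A clone whose middle vertex is private is true, since a hat seeing that vertex would be aligned with the clone.

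A {\em gap} is an edge of $C$ that lies in no run. Let $g$ be the number of gaps, and let $q_2$ be the number of spans in $Y$ with both interior vertices of their run private. Every private vertex is an end of a gap, the middle vertex of a true clone, or an interior vertex of the run of a span. Hence
\begin{equation}\label{eq:demand}
\delta(c)\le q+t+(2g+q_2)-2|Y_c-Y|.
\end{equation}
If $g=q_2=0$ we are done, so assume $g+q_2\ge1$.

A {\em joint} is a vertex of $C$ that is not an interior vertex of any run. The ends of a gap are joints, and so are the ends of each run counted by $q_2$. The joints cut $C$ into paths, which we call {\em blocks}, and each run lies in one block. A block is {\em odd} or {\em even} according to its number of edges. It is {\em anchored} if it contains a two-vertex run, and {\em free} otherwise.

Consider a two-vertex run $x_0x_1$. If both its ends are joints, it is a block. Otherwise Lemma \ref{lem:runs} shows that $x_{-1}x_0x_1x_2$ is a run, and that this path is a block containing no third run. So every anchored block is odd, and there are exactly $h$ of them.

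Let $m$ be the number of odd free blocks. Each gap, and each run counted by $q_2$, is such a block. So $m\ge g+q_2\ge1$. Also $h+m$ is odd, because $n$ is odd.

\begin{lemma}\label{lem:blocks}
If $m\ge2$ then $h\ge2m$.
\end{lemma}

\begin{proof}
Let $B$ be an odd free block and let $B'$ be the next one around $C$. It suffices to find two anchored blocks between them, so suppose there is at most one. If there is one, let $z\in Y$ be the vertex whose two-vertex run it contains.

Let $R$ be the walk along $C$ from the first vertex $s$ of $B$ to the last vertex $s'$ of $B'$; possibly $s=s'$. Let $W$ consist of the interior vertices of $R$, and the clones and spans of $Y$ whose runs lie in $R$. In $F-W$, only $s$, $s'$ and $z$ can have neighbours in $W$. We $3$-colour $F-W$ by keeping the colouring off $C$ and alternating $a$ and $b$ on what remains of $C$, with $s$ coloured $a$.

We can colour any block alternately with two colours and give its clones and spans the third. In this way an even free block can receive any one colour on both ends, and an odd free block can receive any two distinct colours on its ends. The anchored block can receive on its ends the two colours not used on $z$, in either order.

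If there is no anchored block, we give all joints in the interior of $R$ one colour that is used on neither $s$ nor $s'$. This extends the colouring to $F$, a contradiction. So $z$ exists. The same method extends any $3$-colouring of $F-W$, unless $s$ and $s'$ have the same colour and $z$ has a different one. We may therefore assume that $s$ and $s'$ have colour $a$, while $z$ has colour $c$.

If $s=s'$, this vertex is isolated in $F-W$ and we recolour it $c$. So let $s\ne s'$, and let $J$ be the subgraph of $F-W$ induced by the colours $a$ and $c$. By Lemma \ref{lem:runs}, $s$ and $s'$ have degree at most one in $J$. A hat $y$ on $e_0$ cannot have two nonadjacent remote neighbours $o,o'$, because of $\fk{y}{o,o',x_0}{x_{-1}}$. It follows that every vertex of $Y$ has at most two neighbours coloured $a$, and that $z$ has degree at most one in $J$.

Suppose $s,s',z$ lie in one component of $J$, and let $p_0\cdots p_l$ be a shortest path from $s$ to $s'$ in $J$. It does not contain $z$, so some vertex $u$ of $J$ off the path has a neighbour on it. Let $p_i$ be the first such neighbour. The degree bounds for $s$, $s'$ and $p_1\in Y$ give $2\le i<l$. Then $\fk{p_i}{u,p_{i+1},p_{i-1}}{p_{i-2}}$ is a fork.

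So some component of $J$ contains exactly one of $s,s',z$. After exchanging $a$ and $c$ on it, the colouring extends to $F$, a contradiction.
\end{proof}

\subsection{Completing the count}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n\ge7$]
If $h\ge2m$, then $h\ge2g+q_2$ and we are done by (\ref{eq:supply}) and (\ref{eq:demand}). By Lemma \ref{lem:blocks} and parity, the remaining case is $m=1$ and $h=0$. Here $2g+q_2\le2$, so by (\ref{eq:demand}) we may also assume $Y=Y_c$. Thus $Y_c$ consists of clones and spans, and
$$\delta(c)=2n-4|Y|+t+t'.$$
The only odd block is a gap or a run counted by $q_2$.

We claim that $t'\le q$. Let $x_{-1}x_0x_1$ be the run of a clone that is not true. By Lemma \ref{lem:runs} and symmetry, a second run starts at $x_0$, and then $x_{-1}$ is a joint. If the second run belongs to a clone, then $x_{-1}x_0x_1x_2$ is a second odd block. So it belongs to a span, which we assign to our clone. If this span is assigned to another clone as well, that clone has run $x_2x_3x_4$, and $x_{-1}\cdots x_4$ is a second odd block. This proves the claim.

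A run has at most two interior vertices, so a block with $\ell$ edges contains at least $\lfloor\ell/2\rfloor$ runs. As only one block is odd, $|Y|\ge r$. If $|Y|>r$, then $\delta(c)\le t+t'-2\le q+t$ and we are done. If $|Y|=r$, then $c$ is tight and $\delta(c)=t+t'+2$. Since $3\le r=q+t+t'\le2(q+t)$, we have $q+t\ge2$. Hence $\delta(c)\le q+2t+t'$, as (\ref{eq:supply}) requires.
\end{proof}

\section{Holes of length five}\label{sec:five}

In this section $n=5$. There are no links, so $\Gamma=\emptyset$ precisely when there is no outer hat. Hubs of active colours are inner. An active colour $c$ is tight precisely when $Y_c$ consists of two inner vertices.

\subsection{The cliques}

The clones and spans that miss $x_{i+3}$ are those in $T_i\cup Q_i\cup T_{i+1}$. Let $L_i$ be the set of inner vertices of active colours that miss $x_{i+3}$, and that either have a tight colour or are lonely at $x_i$ or $x_{i+1}$.

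\begin{lemma}\label{lem:shortclique}
An inner vertex that is lonely or has a tight colour is a clone, a span or a hub. Each $L_i$ is a clique contained in $T_i\cup Q_i\cup T_{i+1}$.
\end{lemma}

\begin{proof}
A hat or tripod $w$ forms a triad $T$ with two vertices of $C$. If $w$ is inner and lonely, a trade gives a pool containing $T$ with sizes $2,2$. If $w$ has a tight colour, absorbing it gives a pool containing $T$ with sizes $2,2,2$, and the three vertices of $C-T$ include a nonadjacent pair. So we get partitions with sizes $3,1$ and $3,2,1$ respectively, contrary to Lemma \ref{lem:pool}. This proves the first statement and the containment.

Suppose $w,w'\in L_2$ are nonadjacent, so that $T=\{w,w',x_0\}$ is a triad. Their colours differ: otherwise neither is lonely at $x_2$ or $x_3$, so their colour is tight and fails to dominate $x_0$.

Suppose first that both are lonely at the same vertex of $e_2$, say $x_2$. Assume $|I_a|\ge|I_b|$. Give $x_2$ the colour of $w$, colour $T$ with $a$ and $\{x_1,x_3\}$ with $b$, and leave $x_4$ uncoloured. This is a near-colouring, as $x_3$ is lonely at $x_4$. The class $I_a$ has gained one vertex, the class of $w'$ has lost one, and the other sizes are unchanged. By extremality the class of $w'$ was larger than $I_a$. So $w'$ sees $w$ by Lemma \ref{lem:big}, a contradiction.

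Otherwise, for each of $w$ and $w'$, we absorb its colour if it is tight and trade $x_2$ or $x_3$ for it if not. We get a pool $Z\supseteq T$ in which all sizes are $2$. If $j$ colours were absorbed, then $Z-T$ has $2j+2$ vertices, of which $j+2$ lie in $\{x_1,\dots,x_4\}$. These include $j$ disjoint nonadjacent pairs. Taking $T$, these pairs, and one further vertex contradicts Lemma \ref{lem:pool}.
\end{proof}

Put $\mu(c)=\sum_i|L_i\cap Y_c|$. If $c$ is tight, each $w\in Y_c$ lies in one $L_i$ for each vertex of $C$ that it misses. So
\begin{equation}\label{eq:tight}
\mu(c)=\delta(c)\qquad\text{for every tight colour }c.
\end{equation}

\subsection{Colours without a hub}

\begin{lemma}\label{lem:three}
The following hold for any Kempe hole of length five, optimal or not, and any colour $c\ne a,b$.
\begin{enumerate}
\item A hat is lonely at no more than one vertex of $C$.
\item No clone or span $w\in Y_c$ sees three consecutive vertices of $C$ whose neighbours in $Y_c-w$ are all inner hats.
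\item The set $Y_c$, with its inner hats removed, cannot consist of at most one hat and at most one clone or span.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z\in Y_c$ be a hat lonely at $x_0$ and $x_1$. Colour $x_2,x_4$ with $a$ and $x_3$ with $b$. Giving $b$ to $x_1$ yields a near-colouring at $x_0$, so by Lemma \ref{lem:kempe} the component of $z$ in $G[I_a\cup I_c]$ is a path from $z$ to $x_4$. Giving $b$ to $x_0$ instead shows that the same component is a path from $z$ to $x_2$, which is absurd.

(b) Let the three vertices be $x_1,x_2,x_3$. Ignore the inner hats of colour $c$, and give $x_1$ and $x_3$ colour $c$. The vertices $w,x_2,x_4,x_0$ induce a forest, which we colour with $a$ and $b$. By Observation \ref{obs:hats}, $G$ is $k$-colourable.

(c) By Observation \ref{obs:hats} such a set dominates $C$, so it consists of a hat and a clone or span $w$. The three vertices missed by the hat contradict (b).
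\end{proof}

\begin{lemma}\label{lem:nohub}
Let $c$ be an active colour that is not tight and has no hub. Then $\delta(c)$ is at most $\mu(c)$ plus the number of outer hats in $Y_c$. If the inner vertices of $Y_c$ dominate $C$, then $\delta(c)\le\mu(c)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shortclique}, every lonely vertex of $Y_c$ is an outer hat, a clone or a span. If the inner vertices dominate $C$, then no outer hat is lonely.

A clone in $T_1$ lies in $L_0$ if it is lonely at $x_0$, in $L_1$ if it is lonely at $x_2$, and in both if it is lonely at $x_1$. By Lemma \ref{lem:three}(b) it is not lonely at all three. So a clone in $Y_c$ that is lonely at $j$ vertices contributes at least $j$ to $\mu(c)$. Together with Lemma \ref{lem:three}(a), this proves both statements when $Y_c$ contains no span.

Now let $w\in Y_c$ be a span, say missing $x_0$. The set $Y_c-w$ sends at most five edges to $C$. It is not a single inner vertex, as $c$ is not tight. By Lemma \ref{lem:three}(c) there are two possibilities.

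The first is that $Y_c-w$ consists of two outer hats. Then $\delta(c)=2$, and the inner vertices do not dominate $C$, so both statements hold.

The second is that $Y_c-w$ consists of a hat $u$ and a clone or tripod $u'$. Then $\delta(c)=1$. If one of $u,u'$ is lonely at $x_0$, we are done as above. So both see $x_0$, and we may assume $u$ is on $e_0$. If $u'$ sees both $x_2$ and $x_3$, it is a tripod and $\fk{x_0}{u,x_4,u'}{x_2}$ is a fork. Hence $w$ is lonely at $x_2$ or $x_3$, and $w\in L_2$.
\end{proof}

\subsection{Colours with a hub}

Let $c$ be an active colour that has a hub $y$ and is not tight. The set $Y_c-y$ sends at most four edges to $C$ and is not a single inner vertex. So one of the following holds.
\begin{itemize}
\item $Y_c-y$ is empty or is a single outer hat. We then call $y$ {\em exposed}.
\item $Y_c-y$ consists of two hats. We then call $y$ {\em sheltered}.
\end{itemize}
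If $y$ is sheltered, then $\delta(c)=1$. Its two hats lie on disjoint edges by Lemma \ref{lem:c5}(a), so $y$ is lonely at exactly one vertex of $C$.

\begin{lemma}\label{lem:sheltered}
Let $y$ be a sheltered hub of colour $c$, lonely at $x_j$. If $\Gamma\ne\emptyset$, then some hat of $Y_c$ lies in $H_i$ for some $i\in\Gamma$. If $\Gamma=\emptyset$, then $y$ sees all of $L_{j-1}$ and every other vertex lonely at $x_j$.
\end{lemma}

\begin{proof}
Let $j=0$, so that the hats are $z$ on $e_1$ and $z'$ on $e_3$. Suppose there is an outer hat $u$. If it is on $e_1$ or $e_3$ we are done. Otherwise its edge is consecutive with one of these, say $e_1$. As $y$ misses $u$ and $z$, these two hats are adjacent by Lemma \ref{lem:c5}(a). So $z$ is outer by Lemma \ref{lem:outer}(a), and $1\in\Gamma$.

Now let $\Gamma=\emptyset$, and absorb $c$ to get a pool with sizes $2,2,3$. Exchanging $a$ and $c$ on this pool, in a near-colouring at a vertex of $C$, adds one vertex to $I_a$ and removes one from $I_c$. So $|I_c|>|I_a|$ by extremality, and likewise $|I_c|>|I_b|$. By Lemma \ref{lem:big}, $y$ sees every other vertex lonely at $x_0$.

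Suppose $y$ misses some $u\in L_4$. This vertex sees $x_4$ and $x_0$ and misses $x_2$. It sees $z'$, or else we have $\fk{x_4}{u,z',y}{x_2}$. It then misses $z$, or else we have $\fk{u}{z,z',x_0}{y}$. So $\{u,y,z\}$ and $\{z',x_0,x_2\}$ are disjoint triads.

If the colour of $u$ is tight, we absorb it, getting sizes $2,2,3,2$, and take the two triads together with $\{x_1,x_3\}$ and $\{x_4\}$. If not, then $u$ is lonely at $x_4$, since it is not lonely at $x_0$. We then trade $x_4$ for $u$, keeping sizes $2,2,3$, and take the two triads together with $\{x_1\}$. Both cases contradict Lemma \ref{lem:pool}.
\end{proof}

\begin{lemma}\label{lem:exposed}
In any Kempe hole of length five, optimal or not, let $y$ be an exposed hub of colour $c$, and let $c'$ be another active colour. Then the set $W$ of neighbours of $y$ in $I_{c'}$ consists of inner vertices and dominates $C$.
\end{lemma}

\begin{proof}
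Since $y$ is inner, $W\subseteq Y_{c'}$, and by Lemma \ref{lem:outer}(c) the vertices of $W$ are inner. Let $D$ be the component of $y$ in $G[I_c\cup I_{c'}]$. Exchanging $c$ and $c'$ on $D$ gives another Kempe hole on $C$. Let $Y'$ be the set of vertices of $N(C)$ that have colour $c$ after the exchange. If $Y_c=\{y\}$, then $D=W+y$ and $Y'=W$, so $W$ dominates $C$.

Now let $Y_c=\{y,z\}$, where $z$ is an outer hat, and suppose $W$ does not dominate $C$. The set $Y_{c'}$ cannot contain two spans with the same run, because it dominates $C$ and sends at most nine edges to $C$. So by Lemma \ref{lem:c5}(b), (c) and (e), $W$ is empty or is a single clone or span. We show that $Y'$ consists of $W$ and at most one hat, contrary to Lemma \ref{lem:three}(c).

If $z\notin D$ then $Y'=W+z$. So assume $z\in D$. Then $W=\{w\}$, the vertex $w$ sees $z$, and $Y'=D\cap Y_{c'}$. An inner vertex of $Y'-w$ would have to see $z$, and so it would have the same run as $w$ by Lemma \ref{lem:outer}(b). This is impossible for spans, as we just saw, and for clones by Lemma \ref{lem:aligned}. Hence $Y'-w$ consists of outer hats.

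Suppose there are two of them, $u$ and $u'$. They lie on disjoint edges by Lemma \ref{lem:c5}(a). By Lemma \ref{lem:outer}(a) and (c), the run of $w$ starts or ends with the edge of $z$, so $w$ sees every hat on that edge. Thus the edge of $z$ is not the edge of $u$ or $u'$. It is therefore consecutive with one of them, say that of $u$.

By Lemma \ref{lem:c5}(a), $u$ sees $z$, and by Lemma \ref{lem:outer}(a) these two hats have the same remote neighbours. So no such neighbour has colour $c$ or $c'$. Moreover, a third neighbour $u''$ of $z$ with colour $c'$ would give $\fk{z}{u,u'',w}{y}$. Hence $D=\{y,w,z,u\}$, contradicting $u'\in D$.
\end{proof}

\subsection{Completing the count}\label{sec:finish5}

\begin{proof}[Proof of Proposition \ref{prop:key} for $n=5$]
We distinguish two cases.

\medskip\noindent{\bf Case 1:} There is no exposed hub.

If $\Gamma\ne\emptyset$, take the cliques $K_i$ of Lemma \ref{lem:assemble}. They pay for every active colour by (\ref{eq:tight}) and Lemmas \ref{lem:nohub} and \ref{lem:sheltered}. If $\Gamma=\emptyset$, let $K_i$ consist of $L_i$ and the sheltered hubs lonely at $x_{i+1}$. These sets are cliques by Lemma \ref{lem:sheltered}, and again they pay for every active colour.

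\medskip\noindent{\bf Case 2:} There is an exposed hub.

Let $U$ be the set of hubs of active colours; their colours are distinct. For $y,y'\in U$, write $y\to y'$ if $y'$ is the only neighbour of $y$ with its colour. Let $U^*$ consist of the exposed hubs and all hubs that can be reached from them along arcs. Call an active colour {\em ordinary} if it has no vertex in $U^*$.

Let $y\in U^*$, and take a path $y_0\to\cdots\to y_l=y$ with $y_0$ exposed. Give $y_{j-1}$ the colour of $y_j$ for $1\le j\le l$, and give $y$ the old colour of $y_0$. This colouring is proper, by the definition of the arcs and Lemma \ref{lem:outer}(c). We have only permuted inner hubs, so $C$ is still a Kempe hole with the same active colours, and $y$ is now exposed. The ordinary classes have not changed, and every hub in $U$ is still lonely. By Lemma \ref{lem:exposed} and the definition of $U^*$, every $y\in U^*$ therefore has the following properties in the original colouring.
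\begin{itemize}
\item[(i)] It sees every other vertex of $U$.
\item[(ii)] For each ordinary colour $c$, its neighbours in $Y_c$ are inner, dominate $C$, and do not consist of a single hub.
\end{itemize}

Let $L_i'$ be the set of vertices of $L_i$ with ordinary colours. We claim that $U^*$ is complete to $L_i'$. If $w\in L_i'$ is lonely, this follows from (ii). If not, then its colour is tight and the other vertex of that colour in $N(C)$ is a hub, so again it follows from (ii).

Thus $K_i=U^*\cup L_i'$ is a clique. These cliques pay for each active colour $c$ with a vertex in $U^*$, since $\delta(c)\le5$. They pay for the ordinary tight colours by (\ref{eq:tight}). They pay for the other ordinary colours without a hub by (ii) and Lemma \ref{lem:nohub}.

Any remaining active colour is ordinary and has a sheltered hub. If there is such a colour, then by (ii) the vertices of $U^*$ see a hat, so $\Gamma=\emptyset$ by Lemma \ref{lem:c5}(c). In that case we add to $K_i$ the sheltered hubs lonely at $x_{i+1}$. By (i) and Lemma \ref{lem:sheltered} the sets remain cliques, and they now pay for every active colour.
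\end{proof}

This completes the proof of Proposition \ref{prop:key}, and hence of Theorems \ref{thm:hole} and \ref{thm:main}.

\section{Algorithmic considerations}\label{sec:alg}

The proof never needs a maximum clique or a global maximum of $\Phi$, so it can be run as a local search.

\begin{theorem}
Given a fork-free graph $G$ with an edge, we can find a colouring that meets the bound of Theorem \ref{thm:main} in polynomial time.
\end{theorem}

\begin{proof}
We try $k=1,2,\dots$ in turn. It suffices to give a polynomial-time procedure that finds a $k$-colouring whenever $f(u)+f(v)<4k$ for every edge $uv$. Under this condition the vertices of degree at least $2k$ form a stable set, and we colour them first. We add the other vertices one at a time. Let $v$ be the next vertex, and let $G'$ be induced by $v$ and the coloured vertices. Since $d(v)<2k$, either a colour is free for $v$ or we have a near-colouring of $G'$ at $v$.

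We now follow the proof of Theorem \ref{thm:hole} in $G'$, treating the current near-colouring as extremal and the current Kempe hole as optimal. Neither outcome of that theorem can hold, so some step fails. Every step that uses extremality, optimality or the absence of a $k$-colouring does so through an explicit recolouring, which can be found in polynomial time. We thus obtain a $k$-colouring of $G'$, a near-colouring with larger $\Phi$, or a Kempe hole with the same $\Phi$ and larger $\max\{|I_a|,|I_b|\}$. The last two outcomes can occur only $O(|V(G)|^3)$ times before $G'$ is coloured.
\end{proof}

\section{Conclusion}

Conjectures \ref{con:reed}--\ref{con:super} remain open for general graphs. Our argument depends on Lemma \ref{lem:kempe}: without the fork-free hypothesis, the Kempe chain between two lonely neighbours can branch, and the uncoloured vertex can no longer be moved all the way around a hole.

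Within fork-free graphs, the natural next question is whether the average of $f$ over an edge can be replaced by its average over a maximal clique, in the spirit of the fractional conjecture in \cite{ek} (see also \cite{cr}). We have not proved this, even for claw-free graphs. Our proof supplies the cliques $K_i$, but it controls degrees only on the hole.

\end{document}
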